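# Harmonic measure on transitive graphs: The size of its support

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the vertex-transitive graphs on which harmonic measure has the dimension drop found by Bourgain in Euclidean space. For finite graphs of bounded degree with $N$ vertices, all harmonic measures concentrate on $N^{1-\beta}$ vertices, for some fixed $\beta>0$, if and only if the diameter is at least a fixed power of $N$. In particular, volume doubling forces concentration on $o(N)$ vertices. On an infinite graph, the analogous bound for exit distributions holds if and only if the graph has polynomial growth. We also exhibit harmonic measures on finite lamplighter graphs for which even the bound $o(N)$ fails, although the local limit of these graphs is amenable and Liouville.

## 1. Introduction and Main Results

Let $\Gamma$ be a connected, vertex-transitive graph of finite degree $d\ge2$, with vertex set $V$. Write $B(x,r)$ for its closed balls, $v(r):=|B(x,r)|$ for their volume, and $(X_m)_{m\ge0}$ for the simple random walk on $\Gamma$. For a non-empty $A\subseteq V$ with finite complement, the harmonic measure of $A$ seen from $o\in V$ is
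$$
\omega_A^o(x):=P^o(X_{\tau_A}=x),\qquad \tau_A:=\inf\{m\ge0:X_m\in A\}.
$$

In Euclidean space, harmonic measure is always carried by a small set. Its dimension is at most one in the plane, by the theorems of Makarov [14] and Jones–Wolff [9]. Bourgain [6] showed that in $\mathbb R^k$ it is at most $k-b_k$ for some $b_k>0$. On the lattice, Lawler [12] gave an analog of Makarov's theorem, and Benjamini [1] proved that harmonic measure in a box of side $n$ in $\mathbb Z^k$ concentrates on $o(n^k)$ vertices. Bolthausen and Münch-Berndl [5] then obtained the discrete form of Bourgain's theorem: for each $\alpha$ and all large $n$, at most $n^\rho$ vertices of the box have harmonic measure $n^{-\alpha}$ or more, where $\rho=\rho(k,\alpha)<k$. Expanders behave differently. Benjamini and Yadin [3] showed that, from a stationary starting point, a spectral gap prevents concentration on a small part of the target set.

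This raises the question of which transitive graphs behave like $\mathbb Z^k$. In particular, does volume doubling suffice for concentration on $o(|V|)$ vertices? To our knowledge the question goes back to [3]. Our first result answers it with a power saving, under a condition that is weaker than doubling and is also necessary for such a saving.

**Theorem 1.1.** *There exists $C=C(d)<\infty$ such that the following hold for every finite $\Gamma$ of degree $d$, with $N$ vertices and diameter $\Delta$.*

*(a) If $\Delta\ge N^\varepsilon$ for some $\varepsilon>0$, then for all $A$, $o$ and $\alpha\ge2$,*
$$
\big|\{x:\omega_A^o(x)\ge N^{-\alpha}\}\big|\le CN^{1-\beta},\qquad \beta:=\exp(-C\alpha^2/\varepsilon^2).\tag{1.1}
$$

*(b) There exist $A$ and $o$ such that*
$$
\omega_A^o(F)\le \frac1N+30\,d\,\Delta^2(\log N)\frac{|F|}{N},\qquad \forall F\subseteq V.\tag{1.2}
$$

The set in (1.1) has harmonic measure at least $1-1/N$. In terms of
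$$
s(\Gamma):=\max_{A,o}\ \min\{|F|:\omega_A^o(F)\ge1/2\},
$$
the two parts of the theorem thus give the following characterization.

**Corollary 1.2.** *For finite transitive graphs $\Gamma_n$ of bounded degree, with sizes $N_n\to\infty$ and diameters $\Delta_n$,*
$$
\limsup_{n\to\infty}\frac{\log s(\Gamma_n)}{\log N_n}<1
\quad\Longleftrightarrow\quad
\liminf_{n\to\infty}\frac{\log\Delta_n}{\log N_n}>0.
$$

*Remark.* If $v(2r)\le Kv(r)$ for all $r\ge1$, then $N\le(d+1)K^{1+\log_2\Delta}$. Hence uniformly doubling sequences satisfy the conditions of Corollary 1.2. Since $\beta$ is explicit, (1.1) also gives concentration on $o(N)$ vertices whenever $\Delta\ge N^{C'/\sqrt{\log\log N}}$, for a suitable $C'=C'(d)$.

On an infinite graph we compare the exit distribution from a finite set with the size of that set. Recall that $\Gamma$ has polynomial growth if $v(r)=O(r^k)$ for some $k$.

**Theorem 1.3.** *Suppose that $\Gamma$ is infinite.*

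*(a) If $\Gamma$ has polynomial growth, there exists $\beta>0$ such that for all sufficiently large finite $D\subset V$ and all $o\in D$,*
$$
\big|\{x:\omega_{V\setminus D}^o(x)\ge|D|^{-2}\}\big|\le|D|^{1-\beta}.\tag{1.3}
$$
*The set in (1.3) has harmonic measure at least $1-d/|D|$.*

*(b) Otherwise, there exist finite sets $D_n\ni o$ with $|D_n|\to\infty$ and*
$$
\max_x\omega_{V\setminus D_n}^o(x)\le|D_n|^{-1+o(1)}.
$$

Even on $\mathbb Z^k$, the bound (1.3) differs from that of [5], since it involves the cardinality of the domain and not the volume of a box containing it.

One might expect concentration on $o(N)$ vertices to persist whenever the local limit is amenable. Our last result rules this out. For $n\ge3$, let $\Lambda_n$ be the following $4$-regular Cayley graph of $\mathbb Z_2\wr\mathbb Z_n$. Its $n2^n$ vertices are the pairs $(f,x)$, where $x\in\mathbb Z_n$ and $f$ marks each edge of the cycle $\mathbb Z_n$ as lit or unlit. The vertices $(f,x)$ and $(f',x')$ are adjacent when $x'=x\pm1$ and $f=f'$ off the edge $\{x,x'\}$. These graphs have spectral gap $O(n^{-2})$ and diameter of order $n$. They converge locally to a Cayley graph of $\mathbb Z_2\wr\mathbb Z$, which is amenable and Liouville (see [10]).

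**Theorem 1.4.** *There exist sets $A_n$ and vertices $o_n$ of $\Lambda_n$ with the following property. For every $\eta>0$ there is $\delta>0$ such that, for all $n\ge3$,*
$$
|F|\le\delta\,n2^n\quad\Longrightarrow\quad\omega_{A_n}^{o_n}(F)\le\eta.
$$

We thus have a complete criterion for a power saving. For the weaker property of concentration on $o(N)$ vertices, a gap remains between the logarithmic diameter in Theorem 1.4 and the range covered by Theorem 1.1.

**Open problem 1.5.** *For finite transitive graphs of bounded degree, does $\Delta_n/\log N_n\to\infty$ imply that $s(\Gamma_n)=o(N_n)$?*

A transitive graph of large diameter need not be doubling. For example, the product of an expander with a cycle of the same size grows exponentially at small scales. The structure of such graphs is studied in [2, 15], but our proof of Theorem 1.1 uses neither this theory nor any Harnack inequality or heat kernel bound.

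Section 2 contains our main estimate, which concerns the zeros of a non-negative subharmonic function $u$. As in Bourgain's argument [6], it rests on an alternative that holds in each cube of a nested family. Here, either $u$ decays very rapidly towards the center of the cube, or it is nearly a positive constant on some sub-cube. The first case cannot occur often around a point where $u$ is only polynomially small. In the second case, the zeros of $u$ in the sub-cube are confined to smaller cubes of small total volume. We obtain this alternative from Poincaré and reverse Poincaré inequalities at scales chosen by the pigeonhole principle, a technique used by Kleiner [11].

Sections 3 and 4 apply this estimate to Green's function, giving the upper bounds of Theorems 1.1 and 1.3. The lower bounds come from level sets of Green's function (compare [4]). In Section 5 we prove Theorem 1.4 by finding a set which the lamplighter walk first enters within a tight window around the cover time of the cycle. The role of the cover time in the mixing of this walk is well known (see [8]).

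## 2. Zeros of subharmonic functions and Green's function

Throughout this section $\Gamma$ is either finite or of polynomial growth.

We use nested partitions of $V$ in the manner of [7]. Set $r_j:=100^j$ and $V_0:=V$. For $j\ge1$, let $V_j$ be a maximal subset of $V$ whose points are at mutual distances at least $r_j$. Assign to each point of $V_{j-1}$ a nearest point of $V_j$ as its parent. The *cube* $Q$ of level $j$ and center $z\in V_j$ is the set of vertices whose ancestor at level $j$ is $z$. Cubes of level $0$ are single vertices, and
$$
B(z,r_j/3)\subseteq Q\subseteq B(z,2r_j).\tag{2.1}
$$
Indeed, each vertex is within $r_1+\dots+r_j\le2r_j$ of its ancestor at level $j$. Further, if $y\in B(z,r_j/3)$ with $j\ge1$, then the ancestor of $y$ at level $j-1$ is at distance less than $r_j/2$ from $z$, so its parent is $z$. We write $Q^*:=B(z,4r_j)$.

Call $u$ subharmonic on $W$ if $\sum_{y\sim x}(u(y)-u(x))\ge0$ for all $x\in W$. Both of our upper bounds follow from the next estimate, whose proof concludes this section.

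**Proposition 2.1.** *There exists $C_0=C_0(d)$ with the following property. Suppose that $K\ge1$, $n\ge C_0K$ and $v(r_{n+1})\le e^{Kn}$. Let $u:V\to[0,\infty)$ and set*
$$
Z:=\{y:\ u(y)\ge e^{-Kn}\ \text{and}\ u(x)=0\ \text{for some}\ x\sim y\}.
$$
*If $u$ is subharmonic and at most $e^{Kn}$ on a cube $Q$ of level $n$, then*
$$
|Z\cap Q|\le\exp\big(-e^{-C_0K^2}n\big)\,|Q|.
$$

To relate this to harmonic measure, let $o\notin A$ and consider Green's function
$$
g(y):=E^o\sum_{m<\tau_A}1_{\{X_m=y\}}.
$$
It vanishes on $A$, and decomposing according to the last step gives
$$
\frac1d\sum_{y\sim x}g(y)=g(x)+\omega_A^o(x)-1_{\{x=o\}},\qquad\forall x\in V.\tag{2.2}
$$
Thus $g$ is subharmonic on $V\setminus\{o\}$, and each $x\in A$ has a neighbor $y$ with $g(y)\ge\omega_A^o(x)$. Taking $u=g$ in the definition of $Z$, we get
$$
\big|\{x:\omega_A^o(x)\ge e^{-Kn}\}\big|\le d\,|Z|.\tag{2.3}
$$
Moreover, $g(y)$ is at most the expected number of visits to $y$ before $\tau_A$ when starting at $y$. This is $d$ times the effective resistance between $y$ and $A$, so
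$$
g(y)\le d\,\operatorname{dist}(y,A).\tag{2.4}
$$

We next record two standard inequalities, together with their short proofs. For a function $u$ and a finite $W\subseteq V$, write $\bar u_W$ for the mean of $u$ on $W$, and set
$$
|\nabla u|^2(x):=\sum_{y\sim x}(u(y)-u(x))^2,\qquad
\mathcal E(W):=\sum_{W}|\nabla u|^2,\qquad
\mathcal M(W):=\sum_Wu^2.
$$

**Lemma 2.2.** *For any function $u$, integer $r\ge1$ and $W\subseteq B(z,r)$,*
$$
\sum_{x,y\in W}(u(x)-u(y))^2\le4r^2v(2r)\,\mathcal E(B(z,2r)).
$$

*Proof.* Let $\gamma^{xy}$ be a uniformly chosen geodesic from $x$ to $y$. For $x,y\in W$ it has length at most $2r$ and lies in $B(z,2r)$. By Cauchy–Schwarz,
$$
(u(x)-u(y))^2\le2r\sum_{0\le i<\operatorname{dist}(x,y)}E\,|\nabla u|^2(\gamma_i^{xy}).
$$
For each $0\le i<2r$, the function
$$
F_i(x,w):=\sum_{y:\ i<\operatorname{dist}(x,y)\le2r}P(\gamma_i^{xy}=w)
$$
is invariant under automorphisms, and $\sum_wF_i(x,w)\le v(2r)$. Finite and amenable transitive graphs are unimodular, so the mass-transport principle [13, Ch. 8] gives $\sum_xF_i(x,w)\le v(2r)$. Summing the first display over $x,y\in W$ completes the proof. $\square$

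**Lemma 2.3.** *Let $s\ge0$ and $h\ge1$ be integers. If $u\ge0$ is subharmonic on $B(z,s+h)$, then*
$$
\mathcal E(B(z,s))\le d\,h^{-2}\mathcal M(B(z,s+h+1)).
$$

*Proof.* Let $\phi(x):=\min\{1,h^{-1}(s+h+1-\operatorname{dist}(z,x))^+\}$. Multiply the subharmonicity inequality by $\phi^2u$ and sum by parts. With sums over unoriented edges, this gives
$$
0\ge\sum_{\{x,y\}}(u_x-u_y)(\phi_x^2u_x-\phi_y^2u_y)
=\sum_{\{x,y\}}(\phi_xu_x-\phi_yu_y)^2-\sum_{\{x,y\}}u_xu_y(\phi_x-\phi_y)^2.
$$
As $\phi=1$ on $B(z,s+1)$, the first sum on the right is at least $\frac12\mathcal E(B(z,s))$. The second is at most $\frac d2h^{-2}\mathcal M(B(z,s+h+1))$. $\square$

Fix $K\ge1$ and $u\ge0$, and set
$$
\kappa:=24K,\qquad\theta:=10^{-3}e^{-2\kappa},\qquad
\lambda:=7+\big\lceil(3de^\kappa/\theta)^{1/2}\big\rceil\le70\sqrt d\,e^{36K}.
$$
Call a level $j\ge2$ *regular* if $v(r_{j+1})\le e^\kappa v(r_{j-2})$. For a cube $Q$ of regular level $j$, (2.1) and Lemma 2.2 with $r=2r_j$ yield
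$$
\sum_Q(u-\bar u_Q)^2\le8e^\kappa r_j^2\,\mathcal E(Q^*).\tag{2.5}
$$
The cubes $Q$ of level $j$ with $w\in Q^*$ are disjoint subsets of $B(w,6r_j)$, each of size at least $v(r_j/3)$. Hence, at a regular level $j$,
$$
\big|\{Q\text{ of level }j:\ w\in Q^*\}\big|\le e^\kappa,\qquad\forall w\in V.\tag{2.6}
$$

Call a cube $Q$ of regular level $j$ *calm* if
$$
r_j^2\,\mathcal E(Q^*)<\theta\,\mathcal M(Q).
$$
For such a cube, (2.5) gives $\mathcal M(Q)-\bar u_Q^2|Q|\le\mathcal M(Q)/2$. Therefore
$$
\bar u_Q>0,\qquad\mathcal E(Q^*)\le2\theta\,r_j^{-2}\,\bar u_Q^2\,|Q|.\tag{2.7}
$$
Using (2.5) once more, a calm cube also satisfies
$$
|Q\cap\{u=0\}|\le16e^\kappa\theta\,|Q|\le|Q|/2.\tag{2.8}
$$

In the absence of calm cubes, a subharmonic function decays exponentially.

**Lemma 2.4.** *Let $j$ be regular and $R\ge1$ an integer. Suppose that $u\ge0$ is subharmonic on $B(z,2R)$, and that this ball contains no calm cube of level $j$. Then*
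$$
\mathcal M(B(z,R))\le\exp\Big(1-\frac R{\lambda r_j}\Big)\mathcal M(B(z,2R)).
$$

*Proof.* Let $s\ge0$ be an integer with $s+\lambda r_j\le2R$. Any cube $Q$ of level $j$ meeting $B(z,s)$ has $Q\subseteq Q^*\subseteq B(z,s+6r_j)$, so it is not calm. Sum over these cubes, and apply (2.6) followed by Lemma 2.3 with $h=(\lambda-7)r_j$. This gives
$$
\mathcal M(B(z,s))\le\frac{e^\kappa r_j^2}\theta\,\mathcal E(B(z,s+6r_j))
\le\frac{de^\kappa}{\theta(\lambda-7)^2}\,\mathcal M(B(z,s+\lambda r_j)).
$$
The last prefactor is at most $1/3$. Starting at $s=R$, iterate this bound $\lfloor R/(\lambda r_j)\rfloor$ times. $\square$

*Proof of Proposition 2.1.* Take $\ell:=\lceil C_1K\rceil$, with $C_1=C_1(d)$ so large that for all $K\ge1$,
$$
L:=\frac{100^\ell}{10\lambda}-1\ge80K\ell e^\kappa.\tag{2.9}
$$
By taking $C_0$ large, we may assume that $n\ge8(\ell+1)$. Set
$$
\sigma:=\tfrac12e^{-8K(\ell+2)},\qquad\gamma:=2\sigma e^\kappa/L.
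$$
Since $\gamma L\le1$, we have $1-e^{-\gamma L}\ge\gamma L/2$, that is,
$$
e^{-\kappa}(1-e^{-\gamma L})\ge\sigma.\tag{2.10}
$$

**Step 1: Choice of scales.** The sequence $a_j:=\log v(r_j)$ is non-negative and non-decreasing, with $a_{n+1}\le Kn$. Hence
$$
\sum_{j=2}^n(a_{j+1}-a_{j-2})\le3Kn,\qquad
\sum_{j=2}^{n-\ell}(a_{j+\ell+1}-a_{j-1})\le(\ell+2)Kn.
$$
By the first bound, at most $n/8$ levels in $[2,n]$ are not regular. By the second, at most $n/8$ values of $j\in[2,n-\ell]$ violate
$$
v(r_{j-1})\ge2\sigma\,v(r_{j+\ell+1}).\tag{2.11}
$$
So for at least $n-\ell-1-3n/8\ge n/2$ values of $j\in[2,n-\ell]$, both $j$ and $j+\ell$ are regular and (2.11) holds. Choosing greedily among them, we find such values $b_1<\dots<b_I$ with
$$
t_i:=b_i+\ell<b_{i+1}\quad(i<I),\qquad t_I:=b_I+\ell\le n,\qquad I\ge\frac n{4\ell}.
$$
Let $\iota(j):=|\{i:t_i\le j\}|$.

**Step 2: The induction.** For a cube $P$ set
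$$
w(P):=\big(e^{2Kn}\mathcal M(P)\big)^\gamma.
$$
This weight is monotone under inclusion, and $w(P)\ge1$ whenever $P$ meets $Z$. We show by induction on $j\le n$ that every cube $P\subseteq Q$ of level $j$ satisfies
$$
|Z\cap P|\le(1-\sigma)^{\iota(j)}\,w(P)\,|P|.\tag{2.12}
$$
This is clear for $j=0$. If $j$ is none of the $t_i$, it follows by summing over the sub-cubes of level $j-1$. Suppose then that $j=t_i$. Note that $\iota=i-1$ at all levels from $b_i$ to $j-1$.

First suppose that $P$ contains no calm cube of level $b_i$. Let $z$ be the center of $P$ and let $P^\circ$ be the cube of level $j-1$ containing $z$. With $R=r_j/10$, we have from (2.1) that
$$
P^\circ\subseteq B(z,R)\subseteq B(z,2R)\subseteq P.
$$
Lemma 2.4 at level $b_i$ thus gives $w(P^\circ)\le e^{-\gamma L}w(P)$. Also $|P^\circ|\ge v(r_{j-2})\ge e^{-\kappa}|P|$, because $j$ is regular. Summing the induction hypothesis over the sub-cubes of level $j-1$, we get
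$$
|Z\cap P|\le(1-\sigma)^{i-1}w(P)|P|\,\big[1-e^{-\kappa}(1-e^{-\gamma L})\big],
$$
and (2.12) follows from (2.10).

Next suppose that $P$ contains a calm cube $H$ of level $b_i$. We show in Step 3 that
$$
|Z\cap H|\le\tfrac12(1-\sigma)^{i-1}w(H)|H|.\tag{2.13}
$$
By (2.11), $|H|\ge2\sigma|P|$. Using (2.13) for $H$ and the induction hypothesis for the other sub-cubes of level $b_i$ gives
$$
|Z\cap P|\le(1-\sigma)^{i-1}w(P)\big(|P|-|H|/2\big),
$$
which again implies (2.12).

**Step 3: Proof of (2.13).** We may assume that $H$ meets $Z$, so $w(H)\ge1$. Consider the strictly decreasing levels
$$
j_0:=b_i,\qquad j_k:=t_{i-k}\quad(1\le k<i),\qquad j_i:=0.
$$
The levels $j_0,\dots,j_{i-1}$ are regular, and $\iota(j_k)=i-k$ for $k\ge1$. For $y\in H$, let $u_k(y)$ be the mean of $u$ on the cube of level $j_k$ containing $y$. Thus $u_0=\bar u_H$ and $u_i=u$. For $1\le k\le i$, the set
$$
W_k:=\{y\in H:|u_k(y)-u_{k-1}(y)|>2^{-k-1}\bar u_H\}
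$$
is a union of cubes of level $j_k$.

Every sub-cube $P'$ of $H$ has $(P')^*\subseteq H^*$. By Jensen's inequality, then (2.5) and (2.6) at level $j_{k-1}\le b_i-(k-1)$, and finally (2.7),
$$
\sum_H(u_k-u_{k-1})^2\le\sum_H(u-u_{k-1})^2
\le8e^{2\kappa}r_{j_{k-1}}^2\mathcal E(H^*)
\le16e^{2\kappa}\theta\,10^{-4(k-1)}\bar u_H^2|H|.
$$
Consequently,
$$
|W_k|\le256\,e^{2\kappa}\theta\,(4\cdot10^{-4})^{k-1}|H|.
$$
Since $\sigma\le1/2$, the induction hypothesis at level $j_k$ gives
$$
|Z\cap W_k|\le2^{k-1}(1-\sigma)^{i-1}w(H)|W_k|.
$$
Summing over $k$, we find that
$$
\Big|Z\cap\bigcup_kW_k\Big|\le260\,e^{2\kappa}\theta\,(1-\sigma)^{i-1}w(H)|H|.\tag{2.14}
$$

Any other point $y\in Z\cap H$ has $u(y)\ge\bar u_H/2$. It also has a neighbor at which $u$ vanishes, so $|\nabla u|^2(y)\ge\bar u_H^2/4$. By (2.7) and $b_i\ge i$, the number of such points is at most
$$
8\theta\,r_{b_i}^{-2}|H|\le8\theta\,(1-\sigma)^{i-1}w(H)|H|.\tag{2.15}
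$$
As $(260e^{2\kappa}+8)\theta\le1/2$, adding (2.14) and (2.15) proves (2.13). This completes the induction.

**Step 4: Conclusion.** We have $\mathcal M(Q)\le e^{2Kn}|Q|\le e^{3Kn}$. Hence, by (2.9),
$$
w(Q)\le e^{5K\gamma n}\le e^{\sigma n/(8\ell)}.
$$
Also $(1-\sigma)^I\le e^{-\sigma n/(4\ell)}$. Thus (2.12) at level $n$ gives $|Z\cap Q|\le e^{-\sigma n/(8\ell)}|Q|$. Finally, $\sigma/(8\ell)\ge e^{-C_0K^2}$ when $C_0=C_0(d)$ is large enough. $\square$

## 3. Finite graphs: Proof of Theorem 1.1

### 3.1. The upper bound on the support

We may assume that $o\notin A$, since otherwise $\omega_A^o$ is a point mass. Note that $\varepsilon<1$. Let $n\ge0$ be the largest integer with $r_n\le\Delta^{1/2}$, and set $K:=20\alpha/\varepsilon$. Then
$$
\log N\le\varepsilon^{-1}\log\Delta\le10(n+1)/\varepsilon.\tag{3.1}
$$
If $n<C_0K$, this gives $\log N\le C_2\alpha^2/\varepsilon^2$ for some $C_2=C_2(d)$. For $C\ge\max\{C_2,e\}$ we then have $N^\beta\le e$, and (1.1) is trivial.

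Suppose therefore that $n\ge C_0K$. By (3.1),
$$
N^\alpha\le e^{Kn},\qquad n\ge\frac\varepsilon{20}\log N.
$$
In particular $v(r_{n+1})\le e^{Kn}$, and by (2.4) also $g\le N^2\le e^{Kn}$. So Proposition 2.1 applies to $u=g$ on every cube of level $n$ other than the one containing $o$.

That remaining cube has at most $v(2r_n)$ vertices. A geodesic of length $\Delta$ contains at least $\Delta/(5r_n)$ points at mutual distances greater than $4r_n$. The balls of radius $2r_n$ around them are disjoint, hence
$$
v(2r_n)\le5Nr_n/\Delta\le5N^{1-\varepsilon/2}.
$$
Summing over the cubes and using (2.3), we conclude that
$$
\big|\{x:\omega_A^o(x)\ge N^{-\alpha}\}\big|
\le dN\exp\Big(-\frac\varepsilon{20}e^{-C_0K^2}\log N\Big)+5dN^{1-\varepsilon/2}.
$$
This implies (1.1) for a large enough $C=C(d)$. $\square$

### 3.2. The lower bound on the support

Fix $o\in V$, let $T:=\lceil12d\Delta^2\log N\rceil$, and define
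$$
G_T(x):=\sum_{m=0}^TP^o(X_m=x),\qquad
A:=\Big\{x:G_T(x)\le\frac{2(T+1)}N\Big\},\qquad D:=V\setminus A.
$$
Since $\sum_xG_T(x)=T+1$, we have $|A|\ge N/2$.

Let $\Pi$ be the transition matrix of the walk. For any $u$ vanishing on $A$, Lemma 2.2 with $W=V$ and $r=\Delta$ gives
$$
N\sum_Vu^2\le\sum_{x,y}(u(x)-u(y))^2\le4\Delta^2N\,\mathcal E(V)=8d\Delta^2N\,\langle u,u-\Pi u\rangle.
$$
The restriction of $\Pi$ to $D$ is symmetric with non-negative entries. Its norm therefore equals its largest eigenvalue, which by the last display is at most $1-(8d\Delta^2)^{-1}$. It follows that
$$
P^o(\tau_A>T)\le\sqrt N\,e^{-T/(8d\Delta^2)}\le1/N.
$$
Further, for each $x\in A$,
$$
P^o(X_{\tau_A}=x,\ \tau_A\le T)\le G_T(x)\le2(T+1)/N.
$$
As $2(T+1)\le30d\Delta^2\log N$, summing over $x\in F\cap A$ proves (1.2). $\square$

## 4. Infinite graphs: Proof of Theorem 1.3

We use two known facts about infinite transitive graphs.

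- By Trofimov's theorem, either $c\,r^k\le v(r)\le C r^k$ for some integer $k\ge1$, constants $c,C>0$ and all $r\ge1$, or else $v(r)/r^k\to\infty$ for every $k$ (see [16] and [17, Thm. 5.11]).
- In the latter case, $\sup_{x,y}P^x(X_m=y)=O(m^{-k})$ for every $k$ (see [17, Cor. 14.5]).

Constants in this section may depend on $\Gamma$.

### 4.1. The upper bound under polynomial growth

Let $N:=|D|$ be large, $A:=V\setminus D$ and $u:=g$. At most $dN$ vertices have positive harmonic measure. So those outside the set in (1.3) have total harmonic measure at most $d/N$.

Let $n$ be the largest integer with $v(r_{n+1})\le N^{1/2}$. Since $v(r)$ is of order $r^k$, this $n$ is of order $\log N$. We can thus fix an integer $K$, depending only on $\Gamma$, such that every level $j\ge2$ is regular and $N^2\le e^{Kn}$ for all large $N$. For such $N$, (2.4) gives
$$
g\le dN\le N^2\le e^{Kn},\qquad\mathcal M(D)\le N^5\le e^{3Kn}.
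$$

We first bound the total volume of the cubes of level $n$ that meet $Z$. Let $R:=7Kn\lambda r_n$. Suppose that $y\in Z$ and $\operatorname{dist}(y,o)>2R$. Then $B(y,2R)$ contains a calm cube of level $n$, since otherwise Lemma 2.4 would give the contradiction
$$
e^{-2Kn}\le g(y)^2\le e^{1-7Kn}e^{3Kn}.
$$
Consequently, each cube of level $n$ meeting $Z$ lies in a ball of radius $3R$, centered either at $o$ or at the center of a calm cube of level $n$.

By (2.8), at least half of each calm cube belongs to $D$. So there are at most $2N/v(r_n/3)$ calm cubes of level $n$. The cubes of level $n$ meeting $Z$ therefore have total volume at most
$$
\Big(1+\frac{2N}{v(r_n/3)}\Big)v(3R)\le CNn^k.
$$

The cube of level $n$ containing $o$ has at most $N^{1/2}$ vertices, and Proposition 2.1 applies to all the others. Hence
$$
|Z|\le N^{1/2}+CNn^k\exp\big(-e^{-C_0K^2}n\big).
$$
As $K$ is fixed and $n$ is of order $\log N$, this and (2.3) prove (1.3) for some $\beta>0$. $\square$

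### 4.2. The lower bound under superpolynomial growth

Here the walk is transient. For $0<s<1$, set
$$
G(x):=\sum_{m\ge0}P^o(X_m=x),\qquad D_s:=\{x:G(x)>s\}.
$$
The sets $D_s$ contain $o$ and increase to $V$ as $s\downarrow0$.

Fix $k\ge1$. By the second fact above, there is an integer $T\le C_ks^{-1/k}$ such that
$$
\sum_{m>T}P^o(X_m=x)\le s/2,\qquad\forall x\in V.
$$
Then $G_T>s/2$ on $D_s$, with $G_T$ as in Section 3.2. It follows that
$$
|D_s|\le2(T+1)/s\le C_k's^{-1-1/k}.
$$
For every $x\notin D_s$ we thus have
$$
\omega_{V\setminus D_s}^o(x)\le G(x)\le s\le\big(C_k'/|D_s|\big)^{k/(k+1)}.
$$
Since $k$ is arbitrary, any sequence $s\downarrow0$ provides the required sets. $\square$

## 5. Lamplighter graphs: Proof of Theorem 1.4

Let $N=n2^n$ and let $\pi$ be the uniform law on the vertices of $\Lambda_n$. The walk on $\Lambda_n$ moves its position $x$ as a simple random walk on $\mathbb Z_n$, which we call the base walk. At each step it resets the lamp on the traversed edge by an independent fair coin. We start at the vertex $o_n$ with position $0$ and all lamps unlit.

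An *$m$-arc*, for $1\le m\le n-1$, is a path of $m$ consecutive edges of the cycle. Set
$$
D_n:=\{(f,x):\text{for some }m,\text{ an entirely unlit }m\text{-arc is at distance at most }m^2\text{ from }x\}.
$$
Let $A_n$ be the complement of $D_n$, and write $\tau:=\tau_{A_n}$. The set $A_n$ is non-empty, as it contains the vertices with all lamps lit.

Let $T_k$ be the first time at which exactly $k$ edges of the cycle have not been traversed. We first show that the walk rarely enters $A_n$ before $T_k$, and that its law at $T_k$ has bounded density.

**Lemma 5.1.** *For $k\ge1$ and $n\ge\max\{2k,3\}$,*
$$
P^{o_n}(\tau<T_k)\le\frac1k,\qquad\max_yP^{o_n}(X_{T_k}=y)\le\frac{2^{k+2}}N.\tag{5.1}
$$

*Proof.* We have $o_n\in D_n$ and $T_{n-1}=1$. During $[T_m,T_{m-1})$ the untraversed edges form an unlit $m$-arc, and at time $T_m$ the base walk is at one of its endpoints. To enter $A_n$ during this interval, the base walk must reach distance $m^2+1$ from that endpoint before crossing the adjacent edge of the arc. By gambler's ruin, this has probability at most $1/(m^2+2)$. Summing over $m>k$ gives the first bound.

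For the second bound, lift the base walk to $\mathbb Z$ and let $L:=n-k$. At time $T_k$ its range first becomes an interval of length $L$. For $1\le x\le L$, the lifted walk is then at $x$ exactly when it hits $x-L$ before $x$, and afterwards hits $x$ before $x-L-1$. This has probability
$$
\frac xL\cdot\frac1{L+1}\le\frac1{L+1}.
$$
By symmetry the same bound holds for $-x$. So each point of $\mathbb Z_n$ has probability at most $2/(L+1)\le4/n$. Given the base walk, the lamps on the $n-k$ traversed edges are independent and fair. Each vertex of $\Lambda_n$ therefore has probability at most $(4/n)2^{k-n}$. $\square$

Next, we show that the stationary walk enters $A_n$ within a tight time.

**Lemma 5.2.** *We have $\lim_{t\to\infty}\limsup_{n\to\infty}P^\pi(\tau>t)=0$.*

*Proof.* Let $D_n^q$ be defined as $D_n$, but using only arcs with $m\le q$. At most $2m^2+m+1\le4m^2$ of the $m$-arcs are at distance at most $m^2$ from a given position $x$. Fix $x$ and take the lamps independent and fair. A union bound gives
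$$
P\big((f,x)\in D_n\setminus D_n^q\big)\le\epsilon_q:=\sum_{m>q}4m^22^{-m}.
$$
The event that a given arc contains a lit lamp is increasing. So by Harris's inequality,
$$
P\big((f,x)\notin D_n^q\big)\ge p:=\prod_{m\ge1}(1-2^{-m})^{4m^2}>0.
$$

Membership in $D_n^q$ depends only on the lamps within distance $\rho:=q^2+q$ of the position. Fix $J\ge1$. For $1\le i\le J$, let $\zeta_i$ be the first time at which the lifted base walk has displacement $3\rho i$. When $n>3\rho(J+1)$, the $\rho$-neighborhoods of these $J$ positions are disjoint.

Under $P^\pi$, and conditionally on the base walk, the histories of distinct lamps are independent, and each lamp is fair at every fixed time. The events $\{X_{\zeta_i}\in D_n^q\}$ are therefore conditionally independent. It follows that
$$
P^\pi(\tau>t)\le P(\zeta_J>t)+(1-p)^J+J\epsilon_q.
$$
The time $\zeta_J$ is almost surely finite, and its law does not depend on $n$. To conclude, let $n$, $t$, $q$ and $J$ tend to infinity, in this order. $\square$

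*Proof of Theorem 1.4.* For any set $F$ and integer $t\ge0$,
$$
\omega_{A_n}^{o_n}(F)\le P^{o_n}(\tau<T_k)+P^{o_n}(\tau>T_k+t)+\sum_{i=0}^tP^{o_n}(X_{T_k+i}\in F).
$$
By (5.1), the strong Markov property at $T_k$ and the stationarity of $\pi$, for $n\ge2k$ this yields
$$
\omega_{A_n}^{o_n}(F)\le\frac1k+2^{k+2}P^\pi(\tau>t)+2^{k+2}(t+1)\frac{|F|}N.
$$
Given $\eta>0$, choose $k\ge3/\eta$. By Lemma 5.2, there are $t$ and $n_0\ge2k$ such that the second term is at most $\eta/3$ for all $n\ge n_0$. Finally, choose $\delta>0$ with
$$
2^{k+2}(t+1)\delta\le\eta/3,\qquad\delta\,n_02^{n_0}<1.
$$
If $|F|\le\delta N$ and $n\ge n_0$, then $\omega_{A_n}^{o_n}(F)\le\eta$. If $n<n_0$, such a set $F$ is empty. $\square$
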